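\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb,amsfonts}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cW}{\mathcal{W}}
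\newcommand{\td}{\widetilde}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\Prym}{\mathrm{Prym}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\PSp}{\mathrm{PSp}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\diag}{\mathrm{diag}}

\begin{document}
\title{Abelian sixfolds of Weil type, Prym varieties and a complex ball quotient}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Prym variety of an \'etale cyclic triple cover of a curve of genus four is an abelian sixfold of Weil type. These Prym varieties are dense in a nine-dimensional moduli space associated to the group $SU(3,3)$. We prove that this moduli space is birational to an explicit arithmetic quotient of the complex $9$-ball. In particular, a very general sixfold in this family determines, and is determined by, a Hodge structure of K3 type of rank $20$. As an application, we identify the sixteen points of a very general fiber of the Prym map with the long $A_2$ subsystems of the root system $F_4$, and we show that the monodromy group is $W(F_4)/\{\pm1\}$.
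\end{abstract}

\baselineskip=14.5pt
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
A classical theorem of Donagi and Smith \cite{DS} says that a general principally polarized abelian fivefold is the Prym variety of exactly $27$ \'etale double covers of curves of genus six. Donagi \cite{Don81}\cite{Don92} showed that the tetragonal construction gives these covers the incidence structure of the lines on a cubic surface, with monodromy group $W(E_6)$.

There is a parallel situation for triple covers. Let $\cR$ be the moduli space of pairs $(C,\langle\eta\rangle)$, where $C$ is a smooth curve of genus four and $\langle\eta\rangle\subset H^1(C,\F_3)$ is a subgroup of order three. Such a pair defines an \'etale cyclic triple cover $\td C\to C$. Its Prym variety $\Prym(C,\eta)$ is an abelian sixfold with a polarization of type $(1,1,1,3,3,3)$. The ring $\E=\Z[\omega]$ of Eisenstein integers acts on it with signature $(3,3)$, so it is of Weil type. These are among the abelian varieties on which Schoen \cite{Sch} constructed algebraic Weil classes. We denote by $\cW$ the closure of the locus of these Prym varieties in the moduli space of polarized abelian sixfolds. Faber \cite{Fab} proved that the Prym map
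\begin{equation}\label{eq:prym}
\cP:\cR\to\cW
\end{equation}
is generically finite of degree $16$. Hence $\cW$ has dimension nine, and it is the image of the Hermitian symmetric domain of $SU(3,3)$. The space $\cR$ is rational by the work of Bauer and Verra \cite{BV}.

Curves of genus four also have a period map of a quite different kind. A general such curve lies on $\PP^1\times\PP^1$, and the cyclic triple cover of $\PP^1\times\PP^1$ branched along it is a K3 surface. Kond\=o \cite{Kon} used this surface to show that the moduli space of curves of genus four is birational to a quotient of the complex ball $\BB$ of dimension nine. He and Heckman--Looijenga \cite{HL} related this quotient to the Deligne--Mostow quotient for twelve points on the line \cite{DM}.

It is then natural to ask whether the ball uniformization descends along the Prym map, and whether it explains the sixteen points of a fiber. There is no evident reason for this. The domain of $SU(3,3)$ has rank three while the ball has rank one, and the K3 surface depends on the curve $C$, which is not determined by the Prym variety. In this paper we answer both questions affirmatively. Consider the lattice
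\begin{equation}\label{eq:lambda}
\Lambda=A_2\oplus A_2(-1)^{\oplus 2}\oplus E_6(-1)\oplus E_8(-1)
\end{equation}
of signature $(2,18)$, with the $\E$-module structure described in Example \ref{ex:lambda}. Let $\Gamma$ be its group of $\E$-linear isometries, and let $\cB=\BB/\Gamma$. We construct a rational map
\begin{equation}
\Psi:\cR\dashrightarrow\cB
\end{equation}
by associating to $(C,\langle\eta\rangle)$ a sublattice $\Lambda(C,\eta)$ of index three in the transcendental lattice of Kond\=o's K3 surface. Our main result is the following (see Theorems \ref{thm:birational} and \ref{thm:monodromy}).

\begin{thm}\label{thm:main}
With the notation above:
\begin{enumerate}
\item There is a birational map $\beta:\cB\dashrightarrow\cW$ such that $\cP=\beta\circ\Psi$. In particular, two very general pairs have isomorphic polarized Prym varieties if and only if their Hodge lattices $\Lambda(C,\eta)$ are isomorphic.
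\item The fiber of $\cP$ through a very general pair is in natural bijection with the set of isotropic lines in the discriminant group of $\Lambda(C,\eta)$, which is a split quadratic space of dimension four over $\F_3$.
\item The monodromy group of $\cP$ is $W(F_4)/\{\pm1\}$, of order $576$. It acts on the fiber as it does on the sixteen $A_2$ subsystems formed by long roots of $F_4$.
\end{enumerate}
\end{thm}

The idea of the proof is to compare two ways of modifying a pair $(C,\langle\eta\rangle)$ equipped with a trigonal pencil. First, the divisors on $\td C$ lying over the pencil form three curves. These are again cyclic triple covers of trigonal curves, and they have the same Prym variety. Second, the pencil can be replaced by the residual one. In the discriminant group of $\Lambda(C,\eta)$, the curve singles out an isotropic line, and the pencil singles out an isotropic plane containing this line. We show that the first modification moves the line inside the plane, while the second moves the plane around the line. Any two isotropic flags are connected by such moves, so the Prym variety is constant on the fibers of $\Psi$. A comparison of degrees completes the proof.

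The first modification is the analogue for triple covers of the tetragonal construction, and it uses the varieties of divisors of Welters \cite{Wel} and Beauville \cite{Bea}. Constructions of this kind go back to \cite{Don81} and \cite{Fab}, and we include a proof because we need a precise form of it. Similarly, the comparison between a curve of genus four and the twelve branch points of a pencil comes from \cite{Kon} and \cite{HL}. What is new, to our knowledge, is the uniformization of $\cW$ in part (1) and the description of the fibers in terms of its lattice. We take the value $16$ of the degree from \cite{Fab} and do not reprove it. The space $\cW$ is unirational because $\cR$ is rational, but we do not decide whether $\cW$ is rational.

\subsection{Convention}
We work over $\C$. We write $\omega=e^{2\pi i/3}$ and $\theta=\omega-\overline\omega$, so that $\theta^2=-3$ and $\E/\theta\E=\F_3$. Root lattices are positive definite, and $\mathbf U$ denotes the even unimodular lattice of signature $(1,1)$. A property holds for a very general point if it holds outside a countable union of proper closed subvarieties. A Prym variety always carries the restriction of the principal polarization of $J\td C$.

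\section{Cyclic triple covers of trigonal curves}
In this section, we describe cyclic triple covers of trigonal curves of genus four in terms of their branch points, and we compare their Prym varieties. Let $D\subset\PP^1$ be a reduced divisor of degree $12$, and let $j:U=\PP^1\setminus D\hookrightarrow\PP^1$ be the inclusion. Let $H\to\PP^1$ be the double cover branched along $D$. The curve $H$ has genus five, so
\[
V_D:=H^1(H,\F_3)
\]
is a symplectic vector space of dimension $10$. We will use the following theorem of A'Campo.

\begin{thm}[\cite{AC}]\label{thm:acampo}
As $D$ varies in the space of reduced divisors of degree $12$, the monodromy group acting on $\PP(V_D)$ is $\PSp(V_D)$.
\end{thm}

\subsection{Isotropic flags}
Let $\Phi$ be the quotient of $\pi_1(U)$ by the squares of the loops around the points of $D$. It contains $\pi_1(H)$ with index two, and we denote by $\sgn$ the corresponding character with values in $\F_3^\times$. Since $2$ is invertible in $\F_3$, we have $H^*(\Phi,Q)=H^*(\PP^1,j_*Q)$ for every finite $\F_3[\Phi]$-module $Q$. In particular,
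\[
H^1(\Phi,\F_3)=0,\qquad H^2(\Phi,\F_3)=\F_3,\qquad H^1(\Phi,\sgn)=V_D,
\]
and the cup product on $H^1(\Phi,\sgn)$ is the symplectic form of $V_D$ up to sign.

A line $\ell\subset V_D$ defines an \'etale cyclic triple cover of $H$. The hyperelliptic involution acts on $V_D$ by $-1$, so this cover is Galois over $\PP^1$ with group $S_3$. Its quotient by a transposition is a triple cover $f:C\to\PP^1$ simply branched along $D$, and $C$ has genus four. Taking Galois closures inverts this construction. Hence the lines in $V_D$ correspond to the isomorphism classes of connected triple covers simply branched along $D$.

Let $Q=\F_3^3$ be the permutation module of $S_3$. Let $N\subset Q$ be the submodule of vectors with sum zero, and let $I\subset N$ be the submodule of constant vectors. The successive quotients of $0\subset I\subset N\subset Q$ are $\F_3,\sgn,\F_3$. We regard these as $\Phi$-modules through the monodromy of $f$.

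\begin{prop}\label{prop:flags}
The map $N\to\sgn$ induces an isomorphism $H^1(\Phi,N)\cong\ell^\perp$, and the inclusion $N\subset Q$ induces an isomorphism
\begin{equation}\label{eq:lperp}
\ell^\perp/\ell\cong H^1(C,\F_3).
\end{equation}
In particular, the subgroups $\langle\eta\rangle\subset H^1(C,\F_3)$ of order three correspond to the isotropic planes $\Pi\subset V_D$ containing $\ell$.
\end{prop}
\begin{proof}
The extensions
\[
0\to\F_3\to N\to\sgn\to0,\qquad 0\to\sgn\to Q/I\to\F_3\to0
\]
are nonsplit, because $A_3$ acts nontrivially on the middle terms. Their classes in $H^1(\Phi,\sgn)$ are inflated from $H^1(S_3,\sgn)\cong\F_3$, so each of them spans $\ell$.

The connecting map $H^1(\Phi,\sgn)\to H^2(\Phi,\F_3)$ of the first extension is therefore the cup product with a generator of $\ell$. As $H^1(\Phi,\F_3)=0$, this proves the first assertion.

Next, the map $H^0(\Phi,Q)\to H^0(\Phi,\F_3)$ is multiplication by $3$, hence zero. We get an exact sequence
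\[
0\to\F_3\to H^1(\Phi,N)\to H^1(\Phi,Q)\to0.
\]
The image of $\F_3$ in $H^1(\Phi,\sgn)$ is spanned by the class of the second extension, so it is $\ell$. Finally, $H^1(\Phi,Q)=H^1(\PP^1,f_*\F_3)=H^1(C,\F_3)$.
\end{proof}

Thus a triple $(C,f,\langle\eta\rangle)$ with $f$ simply branched is the same as a divisor $D$ together with an isotropic flag $\ell\subset\Pi\subset V_D$. We denote its Prym variety by $\Prym(D,\ell,\Pi)$.

\subsection{Divisors lying over the pencil}
We identify $(a_0,a_1,a_2)\in Q$ with $\diag(\omega^{a_0},\omega^{a_1},\omega^{a_2})$. Then $G:=N\rtimes S_3$ becomes a group of unitary monomial matrices of order $54$. It is generated by the scalar $\omega$ and by
\[
S:e_i\mapsto e_{i+1},\qquad Z:e_i\mapsto\omega^ie_i,\qquad t:e_i\mapsto e_{-i}\qquad(i\in\Z/3\Z).
\]
Its normal Sylow $3$-subgroup is $G_0=\langle S,Z,\omega\rangle$. The abelianization of $G_0$ is $G_0/\langle\omega\rangle\cong\F_3^2$. So $G_0$ has four subgroups of index three, one of which is $N=\langle Z,\omega\rangle$. The group $G$ preserves the two lattices
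\[
M=\E^3\quad\subset\quad M^+=\E^3+\E\cdot\theta^{-1}(1,1,1),
\]
and it acts trivially on $M^+/M\cong\F_3$.

\begin{lem}\label{lem:normalizer}
The unitary matrices that normalize $G$ and preserve $M^+$ act transitively on the four subgroups of index three in $G_0$.
\end{lem}
\begin{proof}
Consider the unitary matrices $n_1=\theta^{-1}(\omega^{ij})_{0\le i,j\le2}$ and $n_2=\diag(1,1,\omega)$. Since $\omega\equiv1$ modulo $\theta$, the matrix $n_2$ preserves $M^+$ and the columns of $n_1$ lie in $M^+$. Moreover, $n_1$ sends $\theta^{-1}(1,1,1)$ to $-e_0$, so it also preserves $M^+$. We have
\[
n_1Sn_1^{-1}=Z,\qquad n_1Zn_1^{-1}=S^{-1},\qquad n_1tn_1^{-1}=t,
\]
so $n_1$ normalizes $G$ and exchanges $N$ with $\langle S,\omega\rangle$. The matrix $n_2$ normalizes $G$, since conjugation by a diagonal matrix preserves the product of the nonzero entries of a monomial matrix. It fixes $N$, and $n_2Sn_2^{-1}=\omega^{-1}ZS$. Hence it permutes the other three subgroups cyclically.
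\end{proof}

\begin{prop}\label{prop:trigonal}
The polarized abelian variety $\Prym(D,\ell,\Pi)$ depends only on $(D,\Pi)$, and not on the line $\ell\subset\Pi$.
\end{prop}
\begin{proof}
Choose $\nu\in\Pi\setminus\ell$, and let $\eta$ be its image under (\ref{eq:lperp}). By Proposition \ref{prop:flags}, $\nu$ is represented by a cocycle with values in $N$, that is, by a lift
\[
\varrho:\Phi\to G
\]
of the monodromy of $f$. The flag can be read off from $\varrho$. Indeed, the characters $G_0\to A_3$ and $G_0\to N/I$ pull back to $\pi_1(H)$ as a generator of $\ell$ and as $\nu$, respectively. Hence $\Pi$ is the pullback of $\mathrm{Hom}(G_0,\F_3)$, and $\ell$ is the pullback of the characters that vanish on $N$. In particular, $\varrho$ is surjective.

Let $n$ be a matrix as in Lemma \ref{lem:normalizer}. Then $n\varrho n^{-1}$ defines a triple with the same $D$ and the same $\Pi$, whose line consists of the characters that vanish on $n^{-1}Nn$. All four lines of $\Pi$ arise in this way. Let $\MM\subset\MM^+$ be the local systems on $U$ defined by $\varrho$ and the lattices $M\subset M^+$. The matrix $n$ gives an isomorphism between the Hermitian local systems $\MM^+$ of $\varrho$ and of $n\varrho n^{-1}$. So it suffices to show that the Prym variety is determined by the Hermitian local system $\MM^+$.

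Let $\pi:\td C\to C$ be the cover defined by $\eta$, and let $\E_\eta$ be the associated local system of rank one over $\E$. The exact sequence $0\to\Z\to\pi_*\Z\to\E_\eta\to0$ gives
\[
H^1(C,\Z)\to H^1(\td C,\Z)\to H^1(C,\E_\eta)\to0,
\]
because $H^2(C,\Z)\to H^2(\td C,\Z)$ is injective. Hence $H^1(C,\E_\eta)/\mathrm{torsion}$ is the orthogonal projection of the unimodular lattice $H^1(\td C,\Z)$ to the orthogonal complement of $\pi^*H^1(C,\Q)$. In other words, it is dual to the lattice of the Prym variety. The polarization is the cup product for the pairing $\frac23\mathrm{Re}(x\overline y)$ on $\E_\eta\otimes\Q$.

By construction $f_*\E_\eta=j_*\MM$. The local monodromies have order two, so the sequence
\[
0\to j_*\MM\to j_*\MM^+\to\F_3\to0
\]
is exact on $\PP^1$. As $H^1(\PP^1,\F_3)=0$, it gives
\[
H^1(C,\E_\eta)/\mathrm{torsion}\;\cong\;H^1(\PP^1,j_*\MM^+)/\mathrm{torsion}.
\]
On the right-hand side, the polarization is the cup product for $\frac23$ times the real part of the Hermitian form of $\MM^+$. The Hodge structure is the one on $(H^1(Y,\Q)\otimes_\Z M^+)^G$, where $Y\to\PP^1$ is the Galois cover defined by $\ker\varrho$. Both depend only on the Hermitian local system $\MM^+$, as required.
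\end{proof}

\begin{rmk}
The three other covers have a geometric description. A general fiber of $\td C\to\PP^1$ is identified with the nine vectors $\omega^ae_i$. The $27$ divisors on $\td C$ lying over a fiber of $f$ are then identified with the vectors $\theta^{-1}(\omega^{a_0},\omega^{a_1},\omega^{a_2})$. They form three orbits under $G$, according to the value of $a_0+a_1+a_2$ in $\F_3$. These orbits are the images of the first nine vectors under $n_1$, $n_2n_1$ and $n_2^2n_1$. Hence the curve of divisors lying over the pencil has three components, and their normalizations are the covers attached to the other three lines of $\Pi$.
\end{rmk}

\section{Eisenstein lattices and K3 surfaces}
In this section, we associate a Hodge structure of K3 type to a pair $(C,\langle\eta\rangle)$. It is first defined with the help of a pencil, and the main point is to show that both pencils give the same result.

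\subsection{Eisenstein lattices}
An \emph{Eisenstein lattice} is a lattice $L$ with a nondegenerate integral symmetric bilinear form $(\,,\,)$ and an $\E$-module structure for which $\omega$ is an isometry. Note that $(\theta x,y)=-(x,\theta y)$. We write $\Aut(L)$ for the group of $\E$-linear isometries, and $A(L)=L^\vee/L$ for the discriminant group.

Suppose that $L$ is unimodular. Then
\begin{equation}\label{eq:symplectic}
\langle x,y\rangle=(\theta x,y)\bmod 3
\end{equation}
is a symplectic form on $L/\theta L$. For an isotropic subspace $W\subset L/\theta L$, we define
\[
L_W:=\{x\in L\mid\langle x,W\rangle=0\}.
\]

\begin{lem}\label{lem:sublattices}
Let $L$ be unimodular, and let $W\subset L/\theta L$ be isotropic of dimension $k$.
\begin{enumerate}
\item The lattice $\theta L_W^\vee$ is the preimage of $W$ in $L$, and it is contained in $L_W$. In particular, $L_W/\theta L_W^\vee=W^\perp/W$.
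\item The group $A(L_W)$, with the form $3(x,y)\bmod 3$, is a split quadratic space of dimension $2k$ over $\F_3$. The subspace $L/L_W$ is maximal isotropic, and $\omega$ acts trivially.
\item If $k=2$, then $\ell\mapsto L_\ell/L_W$ is a bijection from the lines in $W$ to the lines in $L/L_W$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $\td W\subset L$ be the preimage of $W$. For $w\in\td W$ and $x\in L$ we have $(\theta^{-1}w,x)=-\frac13(\theta w,x)$. So $\theta^{-1}\td W\subset L_W^\vee$. Both lattices contain $L$ with index $3^k$, hence they are equal. Since $W$ is isotropic, $\td W\subset L_W$. This proves (1).

It follows that $A(L_W)$ has order $3^{2k}$ and is killed by $\theta$, so $\omega$ acts trivially on it. The subspace $L/L_W$ has dimension $k$, and it is isotropic because $L$ is integral. This proves (2). For (3), the form (\ref{eq:symplectic}) identifies $L/L_W$ with the dual of $W$, and $L_\ell/L_W$ with the annihilator of $\ell$.
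\end{proof}

When $L$ has signature $(2,18)$, we consider the complex ball of dimension nine
\[
\BB=\{[z]\in\PP(L\otimes\C)\mid \omega^*z=\omega z,\ (z,\overline z)>0\},
\]
where $\omega^*$ denotes the action of $\omega$ on $L$. A \emph{Hodge lattice} is such a lattice together with a point of $\BB$. An isomorphism of Hodge lattices is an $\E$-linear isometry matching the two points. Sublattices of finite index of a Hodge lattice are Hodge lattices if they are $\E$-submodules.

\subsection{Twelve points on the line}
Let $\varphi:X\to\PP^1$ be a genus one fibration on a K3 surface whose singular fibers are twelve cuspidal curves, lying over $D$. Suppose that $X$ has an automorphism of order three over $\PP^1$ that acts by $\omega$ on the holomorphic one-forms of the fibers. An example is $y^2=x^3+g(s)$, where $g$ is an equation of $D$.

The restriction $\LL$ of $R^1\varphi_*\Z$ to $U$ is a local system of rank one over $\E$. Its monodromy around each point of $D$ is the primitive sixth root of unity $\zeta$ attached to a Kodaira fiber of type II. Hence $\LL$, as a polarized variation of Hodge structure, depends only on $D$. Since $1-\zeta$ is a unit in $\E$, we have $R^1\varphi_*\Z=j_*\LL=j_!\LL$, and this sheaf has no $H^0$ or $H^2$. The sheaves $\varphi_*\Z$ and $R^2\varphi_*\Z$ are constant. So the Leray spectral sequence shows that the class $F$ of a fiber is primitive and that
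\begin{equation}\label{eq:LD}
L_D:=H^1(\PP^1,j_*\LL)=F^\perp/\Z F.
\end{equation}
This identification respects the Hodge structures and the polarizations \cite{Zuc}. Thus $L_D$ is a unimodular Hodge lattice depending only on $D$.

The local system $\LL/\theta\LL$ is $\sgn$, because $\zeta\equiv-1$ modulo $\theta$. The vanishing of $H^2(\PP^1,j_!\LL)$ gives an isomorphism, well defined up to sign,
\begin{equation}\label{eq:modtheta}
L_D/\theta L_D\cong V_D.
\end{equation}
The form (\ref{eq:symplectic}) is the cup product for a perfect pairing on $\LL/\theta\LL$. So it agrees with the symplectic form of $V_D$ up to sign.

The following is the Deligne--Mostow uniformization for twelve points of equal weight.

\begin{thm}[\cite{DM}\cite{Mos}\cite{Thu}\cite{All}; see also \cite{Kon}\cite{ACT}]\label{thm:DM}
As an Eisenstein lattice, $L_D$ is isomorphic to the orthogonal sum
\[
L_0=E_8(-1)\oplus E_8(-1)\oplus(\mathbf U\oplus\mathbf U)
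\]
of three unimodular Eisenstein lattices. The map $D\mapsto L_D$ induces an isomorphism from the moduli space of reduced divisors of degree $12$ on $\PP^1$ onto a dense open subset of $\BB/\Aut(L_0)$.
\end{thm}

By Theorem \ref{thm:acampo} and (\ref{eq:modtheta}), the homomorphism
\begin{equation}\label{eq:surjective}
\Aut(L_0)\to\Sp(L_0/\theta L_0)
\end{equation}
is surjective. Hence $\Aut(L_0)$ acts transitively on the isotropic flags $\ell\subset\Pi$ in $L_0/\theta L_0$, by Witt's theorem. In particular, the Eisenstein lattice $(L_0)_\Pi$ does not depend on the isotropic plane $\Pi$, up to isomorphism. We denote it by $\Lambda$.

\begin{example}\label{ex:lambda}
Let $a$ be a vector with $(a,a)=\pm2$ in a unimodular Eisenstein lattice $L$. Then $a\notin\theta L$ and $\E a\cong A_2(\pm1)$. The sublattice $\E a\oplus(\E a)^\perp$ has index three in $L$ and is contained in $L_{\langle a\rangle}$, so the two are equal. Take $a_1$ of square $-2$ in the first copy of $E_8(-1)$, and $a_2$ of square $2$ in $\mathbf U\oplus\mathbf U$. The orthogonal complements in these summands are $E_6(-1)$ and $A_2(-1)$. Taking for $\Pi$ the plane spanned by $a_1$ and $a_2$, we obtain the description (\ref{eq:lambda}) of $\Lambda$.
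\end{example}

\subsection{The K3 surface associated to a curve of genus four}
Let $\cF\subset\C^{16}$ be the open set of forms of bidegree $(3,3)$ on $\PP^1\times\PP^1$ whose zero locus $C$ is smooth and whose projections $f,f':C\to\PP^1$ are simply branched. These projections are the two trigonal pencils of $C$. They give pairs $(D,\ell)$ and $(D',\ell')$ as in Section 2.

\begin{lem}\label{lem:monodromy}
The family $\cF$ dominates the space of pairs $(D,\ell)$. Its monodromy group acting on $\PP(V_D)$ is the stabilizer of $\ell$ in $\PSp(V_D)$. Its monodromy group acting on $\PP(H^1(C,\F_3))$ is $\PSp(\ell^\perp/\ell)$.
\end{lem}
\begin{proof}
By Theorem \ref{thm:acampo}, the space of pairs $(D,\ell)$ is a connected finite \'etale cover of the space of divisors $D$. It has dimension $12$, and its monodromy group is the stabilizer of $\ell$. The pencil $f'$ is residual to $f$ in the canonical system. So the nonempty fibers of $\cF$ over this space are the orbits of $\GL_2$ acting on the second pair of variables, which are irreducible of dimension four. Hence the map is dominant and induces a surjection on fundamental groups. The last assertion follows from Proposition \ref{prop:flags}.
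\end{proof}

Following \cite{Kon}, let $X\to\PP^1\times\PP^1$ be the cyclic triple cover branched along $C$. It is a K3 surface. We choose the generator of the Galois group that acts by $\omega$ on $H^{2,0}(X)$. The two rulings give genus one fibrations on $X$, with fiber classes $F$ and $F'$ satisfying $F\cdot F'=3$. A singular fiber is a cyclic triple cover of $\PP^1$ branched along a divisor $2p+q$, so it is a cuspidal curve. The singular fibers lie over $D$ and $D'$ respectively, and (\ref{eq:LD}) applies to both fibrations. We set
\[
T:=\langle F,F'\rangle^\perp\subset H^2(X,\Z).
\]
Orthogonal projection identifies $L_D=F^\perp/\Z F$ and $L_{D'}=F'^\perp/\Z F'$ with lattices in $T\otimes\Q$ containing $T$.

\begin{prop}\label{prop:K3}
For every form in $\cF$, the following hold in $T\otimes\Q$.
\begin{enumerate}
\item $L_D\neq L_{D'}$.
\item $(L_D)_\ell=T=(L_{D'})_{\ell'}$.
\item If $\Pi\supset\ell$ and $\Pi'\supset\ell'$ are the isotropic planes attached to the same subgroup $\langle\eta\rangle\subset H^1(C,\F_3)$, then $(L_D)_\Pi=(L_{D'})_{\Pi'}$.
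\end{enumerate}
\end{prop}
\begin{proof}
We first check that $\langle F,F'\rangle$ is primitive in $H^2(X,\Z)$. An element of its saturation has the form $\frac13(mF+m'F')$ with $m,m'\in\Z$. Its square is $\frac23mm'$, so $3$ divides $m$ or $m'$. Since $F$ and $F'$ are primitive, $3$ then divides both.

Consequently the homomorphism
\[
\lambda:L_D\to\F_3,\qquad x\mapsto x\cdot F'\bmod3
\]
is surjective. Its kernel is $T$. If an element $u$ lies in both $L_D$ and $L_{D'}$, then $u+aF$ and $u+a'F'$ are integral for some $a,a'\in\Q$. Their difference is integral, so $a\in\Z$ and $u\in T$. This proves (1).

The homomorphism $\lambda$ is invariant under $\omega$, so it factors through $L_D/\theta L_D=V_D$. Hence $T=(L_D)_m$ for a unique line $m\subset V_D$. The surfaces $X$ form a smooth family over $\cF$, so $m$ is a locally constant section of $\PP(V_D)$. By Lemma \ref{lem:monodromy}, $m$ is fixed by the stabilizer of $\ell$ in $\PSp(V_D)$. This stabilizer fixes no other line, so $m=\ell$. The same argument applies to the second fibration, and this proves (2).

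For (3), Proposition \ref{prop:flags} and Lemma \ref{lem:sublattices} (1) give a bijection
\[
b:\PP(H^1(C,\F_3))\xrightarrow{\sim}\PP(\ell^\perp/\ell)=\PP(T/\theta T^\vee).
\]
By definition,
\begin{equation}\label{eq:intrinsic}
(L_D)_\Pi=\{x\in T\mid(\theta x,v)\equiv0\bmod3\text{ for }v\in b(\langle\eta\rangle)\}.
\end{equation}
The second fibration gives another bijection $b'$ between the same two sets, and the same formula holds for $(L_{D'})_{\Pi'}$ with $b'$ in place of $b$. Both bijections are locally constant over $\cF$. So $b^{-1}b'$ commutes with the monodromy group on $\PP(H^1(C,\F_3))$, which is the full projective symplectic group by Lemma \ref{lem:monodromy}. The stabilizer of a point in this group fixes no other point. Therefore $b=b'$, and (3) follows.
\end{proof}

We denote the Hodge lattice (\ref{eq:intrinsic}) by $\Lambda(C,\eta)$. By Proposition \ref{prop:K3}, it depends only on $(C,\langle\eta\rangle)$. Its underlying Eisenstein lattice is isomorphic to $\Lambda$.

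\section{The Prym map and the ball quotient}
In this section, we construct the map $\Psi$ and compute its very general fiber. We use the following description of a split quadratic space $A$ of dimension four over $\F_3$. The isotropic lines are the points of the quadric $\PP^1\times\PP^1$ over $\F_3$, so they form a $4\times4$ grid. The eight isotropic planes are the rows and the columns of this grid. By a \emph{flag} in $A$ we mean a pair $e\subset E$ consisting of an isotropic line and an isotropic plane. Any two flags are joined by a chain in which consecutive flags have the same line or the same plane.

\subsection{Construction}
Let $\cH$ be the moduli space of triples $y=(D,\ell,\Pi)$, modulo $\PGL_2$. It is irreducible of dimension nine by Theorem \ref{thm:acampo}. To each $y$ we associate the chain of Hodge lattices
\[
\Lambda_y:=(L_D)_\Pi\quad\subset\quad T_y:=(L_D)_\ell\quad\subset\quad L_y:=L_D.
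\]
By Lemma \ref{lem:sublattices}, this chain is the same as the Hodge lattice $\Lambda_y$ together with the flag
\begin{equation}\label{eq:flag}
T_y/\Lambda_y\subset L_y/\Lambda_y
\end{equation}
in $A(\Lambda_y)$. By (\ref{eq:surjective}), all these chains are isomorphic as chains of Eisenstein lattices. We fix one of them, $\Lambda\subset T_0\subset L_0$. Let $\Gamma=\Aut(\Lambda)$, and let $\Gamma_0\subset\Gamma$ be the stabilizer of this chain. We obtain a period map
\[
p:\cH\to\BB/\Gamma_0\to\cB=\BB/\Gamma,
\]
which is a morphism of quasi-projective varieties \cite{Bor}. The first arrow is dominant by Theorem \ref{thm:DM}, and the second is finite and surjective.

By Lemma \ref{lem:monodromy}, there is a dense open subset $\cH^\circ\subset\cH$ on which the cover $f:C\to\PP^1$ comes from a form in $\cF$. After shrinking $\cH^\circ$, we may assume that it is stable under the involution
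\[
\iota:(C,f,\langle\eta\rangle)\mapsto(C,f',\langle\eta\rangle).
\]
A general curve of genus four has exactly two trigonal pencils. So the forgetful map $\cH^\circ\to\cR$ is dominant, and its fibers are the orbits of $\iota$. By Proposition \ref{prop:K3},
\begin{equation}\label{eq:iota}
\Lambda_{\iota y}=\Lambda_y,\qquad T_{\iota y}=T_y,\qquad L_{\iota y}\neq L_y.
\end{equation}
In particular, $p$ descends to a dominant rational map
\[
\Psi:\cR\dashrightarrow\cB,\qquad(C,\langle\eta\rangle)\mapsto\Lambda(C,\eta).
\]

\subsection{The fibers}
Let $x\in\cB$ be a very general point, and let $\Lambda_x$ be the corresponding Hodge lattice. Then $p^{-1}(x)$ is nonempty, and it is contained in $\cH^\circ$ because $\cH\setminus\cH^\circ$ has dimension at most eight.

There are countably many nonscalar $\E$-linear isometries of $\Lambda\otimes\Q$, and each of them fixes a proper subvariety of $\BB$. Hence the only automorphisms of $\Lambda_x$, or of any Hodge lattice containing it with finite index, are the units of $\E$. These act on $A(\Lambda_x)$ by $\pm1$. So for $y\in p^{-1}(x)$ we may transport the flag (\ref{eq:flag}) along any isomorphism $\Lambda_y\cong\Lambda_x$, and we get a well-defined flag $\phi(y)$ in $A(\Lambda_x)$.

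\begin{prop}\label{prop:fibers}
For very general $x\in\cB$, the map $\phi$ is a bijection from $p^{-1}(x)$ to the set of flags in $A(\Lambda_x)$. Moreover, for $y=(D,\ell,\Pi)$ in $p^{-1}(x)$:
\begin{enumerate}
\item the flags with the same plane as $\phi(y)$ are the $\phi(D,m,\Pi)$, where $m$ runs over the lines in $\Pi$;
\item the other flag with the same line as $\phi(y)$ is $\phi(\iota y)$.
\end{enumerate}
\end{prop}
\begin{proof}
The lattices $\Lambda_y$ and $L_y$ depend only on $(D,\Pi)$. So the points $(D,m,\Pi)$ lie in $p^{-1}(x)$, and (1) follows from Lemma \ref{lem:sublattices} (3). Each isotropic line lies in exactly two isotropic planes, so (2) follows from (\ref{eq:iota}). The image of $\phi$ is therefore nonempty and closed under changing the line or the plane of a flag. Hence $\phi$ is surjective.

Suppose that $\phi(y_1)=\phi(y_2)$, with $y_i=(D_i,\ell_i,\Pi_i)$. Then there is an isomorphism of Hodge lattices $L_{D_1}\cong L_{D_2}$ that matches the two chains. By Theorem \ref{thm:DM}, we may assume that $D_1=D_2$. The isomorphism is then a unit of $\E$, which preserves every subspace of $V_{D_1}$. So $\ell_1=\ell_2$ and $\Pi_1=\Pi_2$, and $\phi$ is injective.
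\end{proof}

We now compare with the theorem of Faber.

\begin{thm}[\cite{Fab}]\label{thm:faber}
The Prym map $\cP:\cR\to\cW$ is generically finite of degree $16$.
\end{thm}

\begin{thm}\label{thm:birational}
There is a birational map $\beta:\cB\dashrightarrow\cW$ such that $\cP=\beta\circ\Psi$. The fiber of $\cP$ through a very general pair $(C,\langle\eta\rangle)$ is in natural bijection with the set of isotropic lines in $A(\Lambda(C,\eta))$.
\end{thm}
\begin{proof}
Let $x\in\cB$ be very general. The fiber $\Psi^{-1}(x)$ is the quotient of $p^{-1}(x)$ by $\iota$. By Proposition \ref{prop:fibers} (2), it is identified with the set of isotropic lines in $A(\Lambda_x)$. In particular, $\Psi$ has degree $16$.

Two points of $p^{-1}(x)$ whose flags have the same line define the same cover $\td C\to C$. Two points whose flags have the same plane have isomorphic Prym varieties, by Proposition \ref{prop:fibers} (1) and Proposition \ref{prop:trigonal}. It follows that $\cP$ is constant on $\Psi^{-1}(x)$.

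Hence the closure of the image of $(\Psi,\cP)$ in $\cB\times\cW$ projects birationally to $\cB$. It is the graph of a dominant rational map $\beta$ with $\cP=\beta\circ\Psi$. By Theorem \ref{thm:faber},
\[
16=\deg\cP=\deg\beta\cdot\deg\Psi=16\deg\beta.
\]
So $\beta$ is birational, and the very general fibers of $\cP$ are those of $\Psi$.
\end{proof}

\begin{cor}
Let $P\in\cW$ be very general. The K3 surfaces associated to the sixteen pairs in $\cP^{-1}(P)$ have Hodge isometric rational transcendental lattices. Conversely, the pair $(C,\langle\eta\rangle)\in\cP^{-1}(P)$ is determined by the inclusion of Hodge lattices $\Lambda(C,\eta)\subset T$.
\end{cor}
\begin{proof}
For a very general period point, $T$ is the transcendental lattice of $X$. By Proposition \ref{prop:fibers}, the sixteen lattices $T$ are the overlattices of one Hodge lattice $\Lambda_x$ given by the sixteen isotropic lines in $A(\Lambda_x)$.
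\end{proof}

\section{The monodromy of the Prym map}
We now apply Theorem \ref{thm:birational} to compute the monodromy group of $\cP$. It reduces the question to the action of $\Gamma$ on the quadratic space $A=A(\Lambda)$.

\begin{prop}\label{prop:onto}
The homomorphism $\Gamma\to O(A)$ is surjective, and $O(A)\cong W(F_4)$.
\end{prop}
\begin{proof}
By Proposition \ref{prop:fibers}, every flag in $A$ comes from a chain $\Lambda_y\subset T_y\subset L_y$. All these chains are isomorphic as chains of Eisenstein lattices. So $\Gamma$ acts transitively on the flags, and in particular on the eight isotropic planes. It remains to show that the image of $\Gamma$ contains the stabilizer $O(A)_E$ of one isotropic plane $E$. There is an exact sequence
\[
1\to K\to O(A)_E\to\GL(E)\to1,
\]
where $K$ is the group of alternating forms on $A/E$, which has order three.

Write $L_0=L_1\oplus L_2$, where $L_1$ is the first copy of $E_8(-1)$. Choose $a_i,b_i\in L_i$ with $\langle a_i,b_i\rangle=1$, and let $\Pi\subset L_0/\theta L_0$ be the isotropic plane spanned by $a_1+a_2$ and $b_1-b_2$. We may take $\Lambda=(L_0)_\Pi$ and $E=L_0/\Lambda$, so that $E$ is the dual of $\Pi$. The stabilizer of $\Pi$ in $\Aut(L_0)$ is a subgroup of $\Gamma$ fixing $E$. By (\ref{eq:surjective}) and Witt's theorem, it maps onto $\GL(E)$.

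Let $\gamma\in\Aut(L_0)$ act by $\omega$ on $L_1$ and by the identity on $L_2$. It is trivial modulo $\theta$, so it preserves $\Pi$ and acts trivially on $E$. Thus its image in $O(A)$ lies in $K$. The vector $v=\theta^{-1}(a_1+a_2)$ belongs to $\Lambda^\vee$, and
\[
\gamma v-v=\theta^{-1}(\omega-1)a_1
\]
is a unit multiple of $a_1$. It does not belong to $\Lambda$, because $\langle a_1,b_1-b_2\rangle=1$. Hence the image of $\gamma$ generates $K$. This proves the surjectivity.

The same exact sequence gives $|O(A)|=8\cdot3\cdot48=1152$. The group $W(F_4)$, of order $1152$, acts faithfully on the lattice $D_4$ spanned by its long roots. Since it is finite, it also acts faithfully on $D_4\otimes\F_3$. This quadratic space has dimension four and square discriminant, so it is isomorphic to $A$. Comparing orders gives $W(F_4)\cong O(A)$.
\end{proof}

\begin{thm}\label{thm:monodromy}
The monodromy group of $\cP:\cR\to\cW$ is $W(F_4)/\{\pm1\}$. It acts on a general fiber as it does on the sixteen $A_2$ subsystems formed by long roots of $F_4$. The Galois closure of $\cP$ is birational to $\BB/\td\Gamma$, where $\td\Gamma=\ker(\Gamma\to O(A))$.
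\end{thm}
\begin{proof}
Let $\Gamma_e\subset\Gamma$ be the stabilizer of the isotropic line $e=T_0/\Lambda$. By Proposition \ref{prop:fibers} and Theorem \ref{thm:birational}, the map $\cP$ is birationally equivalent to
\[
\BB/\Gamma_e\to\BB/\Gamma.
\]
The group $\Gamma/\E^\times$ acts freely on a connected dense open subset of $\BB$, namely the complement of a locally finite union of proper analytic subsets. So the monodromy group is the image of $\Gamma$ in the permutation group of the sixteen isotropic lines.

An element of $O(A)$ that fixes every isotropic line acts by a scalar on each isotropic plane. Every row of the grid meets every column, so these scalars agree and the element is $\pm1$. By Proposition \ref{prop:onto}, the monodromy group is therefore $O(A)/\{\pm1\}\cong W(F_4)/\{\pm1\}$. Since $-1$ acts trivially on $\BB$, the Galois closure is $\BB/\td\Gamma$.

Finally, $D_4$ has $24$ roots, and each root has product $-1$ with eight others. So there are $24\cdot8/12=16$ subsystems of type $A_2$. The reduction modulo $3$ of the lattice spanned by such a subsystem is a plane in $D_4\otimes\F_3$ whose radical is an isotropic line. This defines an equivariant map from the sixteen subsystems to the sixteen isotropic lines. The group is transitive on the target, so the map is a bijection.
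\end{proof}

The group $W(F_4)$ has order $2^7\cdot3^2$, so it is solvable. We obtain the following, in contrast with the case of double covers in genus six, where the monodromy group $W(E_6)$ is not solvable.

\begin{cor}
The Prym map $\cP$ can be inverted by radicals. That is, the extension of function fields $\C(\cW)\subset\C(\cR)$ is contained in a tower obtained by successively adjoining square roots and cube roots.
\end{cor}

\end{document}
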